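\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathfrak{C}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\eq}{\mathrm{eq}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{claim}{Claim}[lemma]

\newcommand{\proof}{\smallskip\noindent {\it Proof\/}:\par}
\newcommand{\proofof}[1]{\smallskip\noindent {\it Proof of #1\/}:\par}
\newcommand{\qed}{\hfill{\vrule height 8pt depth .05pt width 5pt}\smallskip}

\begin{document}

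\title{Borovik-Poizat rank is Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The axioms of Borovik and Poizat describe a finite rank on the sets
interpretable in one structure, without mentioning its elementary
extensions. There are four of them. The rank is computed by splitting
sets into infinitely many definable pieces (Axiom 1), it is definable
(Axiom 2), it is additive (Axiom 3), and the finite members of a definable
family have bounded size (Axiom 4). Poizat proved that a group satisfies
these axioms exactly when it has finite Morley rank \cite{Po}, and the book
\cite{BN} builds the theory of such groups on them.

For arbitrary ranked structures Poizat saw no reason to expect even
stability \cite[p.~9]{Po}. Burdges and Cherlin then proved that they are
superstable \cite{BC}, using Axioms 2 and 4 and a weak form of Axiom 1. We
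know of no later improvement. We show that Poizat's conclusion holds
without the group, and also without the definability axiom.

\begin{theorem}\label{main}
A ranked structure has finite Morley rank, and its rank function is Morley
rank. This holds for every structure satisfying Axioms $1$, $3$ and $4$.
\end{theorem}

This conflicts with the literature. According to \cite[\S1]{BC}, a ranked
structure of rank 2 which is not $\aleph_0$-stable is given in
\cite[p.~376]{BN}. We have not been able to consult that example, but by
Theorem \ref{main} no such structure exists. In \S\ref{examples} we describe
a structure of rank 2 which is not $\aleph_0$-stable and satisfies every
axiom but additivity. There the failure of additivity appears in a fibre
square, where it is easily overlooked.

Our second theorem says what remains when additivity is dropped as well.
We write $\CR$ for Cantor rank, the rank determined by Axiom 1, $\RM$ for
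Morley rank, and $R^\infty$ for Shelah's rank.

\begin{theorem}\label{weak}
Suppose that $\MM$ satisfies Axiom $4$ and that its universe has finite
Cantor rank. Then $\Th(\MM)$ is superstable and does not have the finite
cover property. For every definable set $X$ of finite Cantor rank in
$\MM^\eq$:
\begin{enumerate}
\item[$(1)$] $R^\infty(X)\le \CR(X)$;
\item[$(2)$] either $\RM(X)=\CR(X)$ or $\RM(X)=\infty$.
\end{enumerate}
\end{theorem}

These hypotheses are weaker than the existence of a $BP'$-rank, which is
what \cite{BC} assumes. Part (2) rules out the $\aleph_0$-stable structures
of rank 2 and large Morley rank whose existence is tentatively suggested in
\cite[\S1]{BC}. The two theorems, with the examples of \S\ref{examples},
settle the strength of every selection from the four axioms. A selection
implies stability if and only if it includes Axioms 1 and 4. It implies
total transcendence if and only if it includes Axioms 1, 3 and 4.

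The proof has three independent ingredients. First, Axiom 4 alone makes
local ranks definable, so that they can be computed in the given model.
Second, an exchange argument shows that when multiplicities are finite,
Morley rank can be computed there too. Third, additivity makes
multiplicities finite. Roughly speaking, if a generic fibre of $X\to B$ had
infinitely many components, we could sort the pairs of points in a fibre by
the stage at which they are separated, and $X\times_B X$ would have more rank
than additivity allows. Counting pairs in this way goes back to Lachlan's
proof that $\aleph_0$-categorical superstable theories are $\aleph_0$-stable
\cite{La}.

We fix notation in \S2. The three steps occupy \S\S\ref{local}--\ref{additivity}.
In \S\ref{groups} we deduce that for groups Axioms 1 and 4 imply the other
two, and \S\ref{examples} contains the examples. The language may have any
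cardinality.

\section{The Borovik-Poizat axioms and Cantor rank}

Let $\MM$ be an infinite structure with universe $M$ (for finite structures
there is nothing to prove). Let $T=\Th(\MM)$, and let $\CC$ be a monster
model. We work throughout with imaginaries. Parameter sets are small subsets
of $\CC^\eq$. An $M$-definable set $X$ is identified with its defining
formula, and $X(M)$ is its set of points in $\MM^\eq$.

The structure $\MM$ is {\it ranked} if there is a function $\rk$ from the
nonempty $M$-definable sets to $\N$ with the following properties, for all
$M$-definable sets $A,B$ and $M$-definable maps $f:A\to B$. We put
$\rk(\emptyset)=-\infty$.
\begin{enumerate}
\item[Axiom 1] $\rk(A)\ge n+1$ if and only if $A$ has infinitely many pairwise
disjoint $M$-definable subsets of rank at least $n$.
\item[Axiom 2] For each $n$, the set $\{b\in B(M):\rk f^{-1}(b)=n\}$ is
definable in $\MM^\eq$.
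\item[Axiom 3] If $\rk f^{-1}(b)=n\ge0$ for all $b\in B(M)$, then
$\rk(A)=\rk(B)+n$.
\item[Axiom 4] The finite fibres $f^{-1}(b)$, $b\in B(M)$, have bounded size.
\end{enumerate}
Axiom 4 does not involve the rank. It says that $T^\eq$ eliminates the
quantifier $\exists^\infty$, and so it holds in $\CC$ as well.

\begin{defn}
For an $M$-definable set $X$, put $\CR(X)\ge0$ if $X$ is nonempty, and
$\CR(X)\ge n+1$ if $X$ has infinitely many pairwise disjoint $M$-definable
subsets $Y$ with $\CR(Y)\ge n$. The {\rm Cantor rank} $\CR(X)$ is the largest
$n$ with $\CR(X)\ge n$, if there is one.
\end{defn}

Axiom 1 says exactly that Cantor rank is finite on all sorts and that
$\rk=\CR$. The $BP'$-ranks of \cite{BC} satisfy the ``if'' direction of
Axiom 1, so they bound Cantor rank from above.

When finite, $\CR(X)$ is the Cantor-Bendixson rank of the space of types
over $M$ containing $X$. We have $\CR(X\cup Y)=\max(\CR(X),\CR(Y))$ and
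$\CR(X)\le\RM(X)$, and $\CR(f(X))\le\CR(X)$ for any $M$-definable map $f$.

\begin{lemma}\label{basic}
Let $X$ be $M$-definable.
\begin{enumerate}
\item[$(1)$] Suppose that $X$ has infinitely many $M$-definable subsets whose
pairwise symmetric differences have Cantor rank at least $n$. Then
$\CR(X)\ge n+1$.
\item[$(2)$] For $1\le t\le r$ let $(D^t_k:k\in J_t)$ be an infinite family of
pairwise disjoint $M$-definable sets. If
$\CR(X\cap D^1_{k_1}\cap\dots\cap D^r_{k_r})\ge n$ for all choices of
$k_t\in J_t$, then $\CR(X)\ge n+r$.
\end{enumerate}
\end{lemma}
\proof
In (1), the Boolean algebra of $M$-definable subsets of $X$, modulo the sets
of Cantor rank less than $n$, is infinite. So it contains an infinite sequence
of disjoint nonzero elements, and these lift to disjoint sets. Part (2)
follows from the definition by induction on $r$.
\qed

Recall that $R^\infty(X)\ge n+1$ means that $X$ belongs to unboundedly many
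global types all of whose formulas have $R^\infty\ge n$. The
{\it multiplicity} of a type in a stable theory is the number of its global
nonforking extensions. Besides the forking calculus we use the following
standard facts; see \cite{Sh} and \cite[Chapter 1]{Pi}.

\begin{fact}\label{standard}
\begin{enumerate}
\item[$(1)$] $T$ is superstable if and only if $R^\infty(x=x)<\infty$. In that
case $U(p)\le R^\infty(X)$ whenever $X\in p$.
\item[$(2)$] A stable theory has the finite cover property if and only if
$T^\eq$ fails to eliminate $\exists^\infty$ \cite[Theorem II.4.4]{Sh}.
\item[$(3)$] Let $T$ be stable and let $q$ extend $p$. If the extension is
nonforking then $\RM(q)=\RM(p)$, possibly $\infty$. If it is forking and
$\RM(q)\ge m$, then $\RM(p)\ge m+1$. A type of ordinal Morley rank has finite
multiplicity.
\item[$(4)$] In a stable theory, the canonical base of a stationary type lies in
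the definable closure of any infinite Morley sequence in that type.
\end{enumerate}
\end{fact}

\section{Local ranks and superstability}\label{local}

Burdges and Cherlin use definability of rank to define a relation of generic
indistinguishability \cite[\S4]{BC}. We use a local version of their relation,
whose definability comes for free. The ideals below correspond to Shelah's
local ranks $R(X,\Delta,\aleph_0)$, but stability is not assumed.

\begin{defn}
Let $\Delta$ be a finite set of formulas $\phi(x,y)$ without parameters, with
$x$ in a fixed sort. We define families $I_n^\Delta$ of $\CC$-definable subsets
of that sort. Let $I_0^\Delta=\{\emptyset\}$. Given $I_n^\Delta$, a definable set
$X$, and $\phi\in\Delta$, write $b\sim_{X,\phi}b'$ if
$$\{x\in X:\phi(x,b)\leftrightarrow\neg\phi(x,b')\}\in I_n^\Delta .$$
Put $X\in I_{n+1}^\Delta$ if $\sim_{X,\phi}$ has finitely many classes for each
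$\phi\in\Delta$.
\end{defn}

\begin{lemma}\label{ideals}
Each $I_n^\Delta$ is closed under definable subsets and finite unions, so that
the relations $\sim_{X,\phi}$ are equivalence relations. If
$\Delta\subseteq\Delta'$ then $I_n^{\Delta'}\subseteq I_n^\Delta$. If Axiom $4$
holds, then moreover:
\begin{enumerate}
\item[$(1)$] for each formula $\theta(x,z)$ without parameters, the set
$\{c:\theta(\CC,c)\in I_n^\Delta\}$ is $\emptyset$-definable;
\item[$(2)$] every $M$-definable set $X$ with $\CR(X)<n$ belongs to
$I_n^\Delta$.
\end{enumerate}
\end{lemma}
\proof
All assertions are clear for $n=0$, and we pass from $n$ to $n+1$. The
relation $\sim_{X\cup Y,\phi}$ is the intersection of $\sim_{X,\phi}$ and
$\sim_{Y,\phi}$, so it has finitely many classes if and only if they both do.
Enlarging $\Delta$ refines these relations. This gives the first two
assertions.

For (1), by induction the relations $\sim_{\theta(\CC,c),\phi}$ are definable
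uniformly in $c$. Their sets of classes form a definable family in $\CC^\eq$,
and Axiom 4 makes finiteness a definable condition on $c$.

For (2), let $X\notin I_{n+1}^\Delta$ be $M$-definable. Some relation
$\sim_{X,\phi}$ has infinitely many classes. It is $M$-definable, so there are
pairwise inequivalent parameters $b_0,b_1,\dots$ in $\MM^\eq$. By induction the
sets $X\cap\phi(\CC,b_i)$ have pairwise symmetric differences of Cantor rank at
least $n$. Lemma \ref{basic} gives $\CR(X)\ge n+1$.
\qed

\begin{prop}\label{shelah}
Assume Axiom $4$. Then $R^\infty(X)\le\CR(X)$ for every $M$-definable set $X$
of finite Cantor rank.
\end{prop}
\proof
By Lemma \ref{ideals}(2) it is enough to prove the following, for all
$\CC$-definable $X$: if $X\in I_n^\Delta$ for every $\Delta$, then
$R^\infty(X)<n$. The case $n=0$ is clear.

Suppose that $X\in I_{n+1}^\Delta$ for every $\Delta$, and let $N$ be a small
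model over which $X$ is defined. Let $G$ be the set of global types which
contain $X$ and are disjoint from $I_n^\Delta$ for some $\Delta$.

A type $p\in G$ is determined by such a $\Delta$ together with the restriction
of $p$ to $N$. Indeed, given $\phi(x,b)$, put $\Delta'=\Delta\cup\{\phi\}$. Then
$p$ is disjoint from $I_n^{\Delta'}$. The relation $\sim_{X,\phi}$ formed with
$I_n^{\Delta'}$ is $N$-definable and has finitely many classes, so $b$ is
equivalent to some $b'\in N^\eq$. Then $\phi(x,b)\in p$ if and only if
$\phi(x,b')\in p$. Hence $G$ has bounded size. So does its closure in the space
of global types, which has at most $2^{2^{|G|}}$ points.

Now let $p$ be a global type containing $X$, all of whose formulas have
$R^\infty\ge n$. If $Y\in p$, then by induction $X\cap Y\notin I_n^\Delta$ for
some $\Delta$. So $X\cap Y$ belongs to a global type disjoint from the ideal
$I_n^\Delta$. Thus $p$ lies in the closure of $G$. There are only boundedly many
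such $p$, and therefore $R^\infty(X)\le n$.
\qed

With Fact \ref{standard}(1,2), this proves all of Theorem \ref{weak} except
part (2).

\section{Forking and Morley rank}\label{forking}

In this section we assume the hypotheses of Theorem \ref{weak}, so $T$ is
superstable. All parameter sets contain $M$. We fix an $M$-definable set $X_0$
such that
\begin{equation}\label{fm}
\text{every type containing $X_0$, over any $A\supseteq M$, has finite multiplicity,}
\tag{$*$}
\end{equation}
and we consider only subsets of $X_0$.

A set can owe its Morley rank to forking, or to an accumulation of types over
a fixed base. The model $\MM$ detects forking, by Proposition \ref{shelah}, and
it detects accumulation over $M$. The difficulty is accumulation over new
parameters, which takes place after forking. We will show that the order of the
two steps can be exchanged.

\begin{defn}
A complete type $p$ is an {\rm $(m,\ell)$-type} if there is a chain
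$p=p_0\subseteq p_1\subseteq\dots\subseteq p_\ell$ of complete types, each a
forking extension of the one before, with $\RM(p_\ell)\ge m$. A definable set
$X$ is {\rm $(m,\ell)$-rich} if, over some parameter set over which $X$ is
defined, there are infinitely many $(m,\ell)$-types containing $X$.
\end{defn}

\begin{lemma}\label{chains}
Let $p$ be an $(m,\ell)$-type.
\begin{enumerate}
\item[$(1)$] $U(p)\ge\ell$ and $\RM(p)\ge m+\ell$.
\item[$(2)$] The restriction of $p$ to a smaller set is an $(m,\ell)$-type. It
is an $(m,\ell+1)$-type if $p$ forks over that set.
\item[$(3)$] Every nonforking extension of $p$ is an $(m,\ell)$-type.
\end{enumerate}
\end{lemma}
\proof
The first two parts follow from the definition and Fact \ref{standard}(3). For
the third, let $\tp(a/B)$ be a nonforking extension of $p=\tp(a/A_0)$. Realize
the chain as $\tp(a/A_i)$, $i\le\ell$, with $A_\ell$ independent from $B$ over
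$A_0a$. Then $B$ is independent from $aA_\ell$ over $A_0$. So each
$\tp(a/BA_i)$ is a nonforking extension of $\tp(a/A_i)$, and these types form
the required chain.
\qed

\begin{lemma}\label{alternative}
Let $X$ be $A$-definable and $(m,\ell)$-rich. Then $X$ belongs either to
infinitely many $(m,\ell)$-types over $A$, or to some $(m,\ell+1)$-type over $A$.
\end{lemma}
\proof
By Lemma \ref{chains}(3), $X$ belongs to infinitely many $(m,\ell)$-types over
some $B\supseteq A$. If one of them forks over $A$, we have the second
alternative. If none does, then by (\ref{fm}) they have infinitely many distinct
restrictions to $A$.
\qed

\begin{lemma}[Exchange]\label{exchange}
If an $A$-definable set $X$ belongs to an $(m+1,\ell)$-type over $A$, then $X$ is
$(m,\ell)$-rich.
\end{lemma}
\proof
We use induction on $\ell$, for all $X$ and $A$. If $\ell=0$ then
$\RM(X)\ge m+1$, and the assertion follows from the definition of Morley rank.

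Let $\ell>0$. The given type has a forking extension $q$ which is an
$(m+1,\ell-1)$-type. We may take $q$ to be over a model $B$. Choose an element
$d$ of its canonical base with $d\notin\acl(A)$. Let $a_1,a_2,\dots$ be a Morley
sequence in $q$ over $B$. By Fact \ref{standard}(4) there is a least $k\ge1$ with
$d\in\acl(Aa_1\dots a_k)$. Put $A'=Aa_1\dots a_{k-1}$, so that
$d\notin\acl(A')$.

Choose a formula $\psi(x,y)$ over $A'$ and an integer $s$ such that
$\psi(a_k,d)$ holds, $\psi(x,y)$ implies $x\in X$, and for each $x$ there are at
most $s$ solutions $y$. Put $Y=\psi(\CC,d)$. The type $\tp(a_k/A'd)$ is a
restriction of a nonforking extension of $q$, so it is an $(m+1,\ell-1)$-type
containing $Y$. By induction $Y$ is $(m,\ell-1)$-rich. We apply Lemma
\ref{alternative} to $Y$ over $A'd$.

Suppose first that $Y$ belongs to infinitely many $(m,\ell-1)$-types over $A'd$.
Each of them forks over $A'$, since $d\in\acl(A'a)\setminus\acl(A')$ for all
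$a\in Y$. Their restrictions to $A'$ are therefore $(m,\ell)$-types containing
$X$. At most $s$ of them have the same restriction, because once $a$ is fixed
there are at most $s$ possibilities for a pair $(a,y)$ satisfying $\psi$. So $X$
is $(m,\ell)$-rich.

Otherwise $Y$ belongs to an $(m,\ell)$-type over $A'd$. Let $d_0,d_1,\dots$ be
distinct conjugates of $d$ over $A'$. By conjugation and Lemma \ref{chains}(3),
each $\psi(x,d_i)$ belongs to an $(m,\ell)$-type over $A'\cup\{d_j:j<\omega\}$.
No type contains more than $s$ of these formulas. Again $X$ is $(m,\ell)$-rich.
\qed

\begin{prop}\label{equal}
Assume the hypotheses of Theorem \ref{weak} and {\rm(\ref{fm})}. If
$X\subseteq X_0$ is $M$-definable and $\RM(X)\ge n$, then $\CR(X)\ge n$.
\end{prop}
\proof
The case $n=0$ is clear. Assume the result for $n$, and let $\RM(X)\ge n+1$.

If $X$ belongs to infinitely many types over $M$ of Morley rank at least $n$,
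then it has infinitely many disjoint $M$-definable subsets of Morley rank at
least $n$. The inductive hypothesis then gives $\CR(X)\ge n+1$.

Suppose instead that there are only finitely many such types. We show that for
each $\ell\le n+1$, the set $X$ belongs to an $(n+1-\ell,\ell)$-type over $M$.
This holds for $\ell=0$. If it holds for some $\ell\le n$, then $X$ is
$(n-\ell,\ell)$-rich by Lemma \ref{exchange}. Since $(n-\ell,\ell)$-types have
Morley rank at least $n$, the first alternative of Lemma \ref{alternative} is
excluded over $M$. The second alternative is our assertion for $\ell+1$.

Taking $\ell=n+1$, we find a type of $U$-rank at least $n+1$ containing $X$. Thus
$R^\infty(X)\ge n+1$, and $\CR(X)\ge n+1$ by Proposition \ref{shelah}.
\qed

\proofof{Theorem \ref{weak}}
Only part (2) remains. If $\RM(X)<\infty$, then (\ref{fm}) holds for $X_0=X$ by
Fact \ref{standard}(3). Proposition \ref{equal} gives $\RM(X)\le\CR(X)$, and the
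opposite inequality always holds.
\qed

\section{Additivity and multiplicity}\label{additivity}

We now assume Axioms 1 and 3, and write $\rk$ for $\CR$. Axiom 3 gives
$\rk(A\times B)=\rk(A)+\rk(B)$. It also gives an inequality for maps whose
fibres have varying rank.

\begin{lemma}\label{subadditive}
If $f:A\to B$ is $M$-definable and $\rk f^{-1}(b)\le n$ for all $b\in B(M)$, then
$\rk(A)\le\rk(B)+n$.
\end{lemma}
\proof
By Axiom 1, a set of rank $r>0$ has a subset of rank exactly $r-1$. So there is a
set of rank 1, and its $n$-th power $Z$ has rank $n$. The disjoint union of $A$
and $B\times Z$ maps onto $B$ with all fibres of rank $n$. Apply Axiom 3.
\qed

Without Axiom 2 we cannot assume that the ranks of the classes in a definable
family of equivalence relations are constant. In the next proof we deal with
this by averaging over the classes.

\begin{prop}\label{multiplicity}
Assume Axioms $1$ and $3$. For every finite tuple $b$ in $\CC^\eq$, every type
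over $Mb$ has only finitely many extensions to $\acl(Mb)$.
\end{prop}
\proof
Suppose that $p$ is a counterexample. There is then a sequence of
$Mb$-definable equivalence relations, each with finitely many classes and each
refining the one before, such that the set $F_i$ of classes of the $i$-th
relation which meet $p$ has size $r_i\to\infty$. We take the first relation to
be trivial, so $r_0=1$.

The sets $F_i$ are the levels of a tree $\Gamma$ under inclusion. Since $F_i$ is
an orbit of $\Aut(\CC/Mb)$, every node at level $i$ has $r_{i+1}/r_i$ children.
Let $E_{i,b}$ be the restriction of the $i$-th relation to the $Mb$-definable set
$\bigcup F_i$. Replacing $b$ by a variable gives $M$-definable families of
relations $E_{i,c}$. Taking conjunctions, we arrange that
$E_{i+1,c}\subseteq E_{i,c}$ for all $c$.

Let $B_j$ be the set of $c$ such that $E_{0,c},\dots,E_{j,c}$ are equivalence
relations on their domains, whose classes form a tree isomorphic to the levels
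$0,\dots,j$ of $\Gamma$. The sets $B_j$ are $M$-definable and decreasing. They
contain $b$, so $B_j(M)\ne\emptyset$.

For $c\in B_j(M)$ the nodes of this finite tree are $M$-definable sets, and we
label each node by its rank. The labels lie in a fixed finite set
$\{0,\dots,R\}$, and do not increase along branches. For $i\le j$ let $\mu_i(c)$
be the mean label at level $i$. This does not increase with $i$. Put
$$\mu_j=\max\{\mu_j(c):c\in B_j(M)\},$$
and choose $c_j\in B_j(M)$ attaining the maximum. The sequence $(\mu_j)$ is
nonincreasing. Let $\mu$ be its limit.

Identify the tree of $c_j$ with the levels $0,\dots,j$ of $\Gamma$. By compactness
of $\{0,\dots,R\}^\Gamma$ there is a labelling $w$ of $\Gamma$ which, for every
$k$, agrees on the levels $0,\dots,k$ with the labelling of some $c_j$ with
$j\ge k$. The labelling $w$ does not increase along branches. Its mean at level
$k$ is at least $\mu$, because $\mu_k(c_j)\ge\mu_j(c_j)=\mu_j\ge\mu$.

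Fix $i$. For $t\in F_i$, let $v_t$ be the largest $v$ such that the number of
descendants $u\in F_k$ of $t$ with $w(u)\ge v$ is unbounded as $k\to\infty$. The
value $v=0$ has this property. Let $J_t$ be the set of $k\ge i$ such that some
node at level $k$, equal to or descended from $t$, has two children with labels
at least $v_t$.

\begin{claim}
Each $J_t$ is infinite, and $\sum_{t\in F_i}v_t\ge r_i\mu$.
\end{claim}
\proof
The node $t$ and its descendants with label at least $v_t$ form a subtree whose
levels have unbounded size. So this subtree branches at infinitely many levels.

At level $k$ the node $t$ has $r_k/r_i$ descendants, and only boundedly many have
label greater than $v_t$. Their mean label is therefore at most $v_t+o(1)$ as
$k\to\infty$. Averaging over $t$ gives $\mu\le r_i^{-1}\sum_t v_t$.
\qed

Let $W$ be the $M$-definable set of tuples $(c,(x_t,x'_t)_{t\in F_i})$ such that
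$c\in B_i$, the $x_t$ lie in distinct classes of $E_{i,c}$, and
$E_{i,c}(x_t,x'_t)$ holds for each $t$. We estimate $\rk(W)$ in two ways.

The fibre of $W$ over $c\in B_i(M)$ is a finite union of copies of
$\prod_C (C\times C)$, where $C$ runs over the classes of $E_{i,c}$. Its rank is
$2r_i\mu_i(c)$. By Lemma \ref{subadditive},
\begin{equation}\label{upper}
\rk(W)\le \rk(B_0)+2r_i\mu_i .
\end{equation}

For the lower bound, let $D^t_k$ be the subset of $W$ defined by
$$E_{k,c}(x_t,x'_t)\wedge\neg E_{k+1,c}(x_t,x'_t).$$
For fixed $t$ these sets are pairwise disjoint. Choose $k_t\in J_t$ for each $t$,
and then $j>\max_t k_t$ such that the labelling of $c_j$ agrees with $w$ through
level $1+\max_t k_t$. In the tree of $c_j$, each $t$ has two descendants
$C_t\ne C'_t$ at level $k_t+1$, with a common parent, both of rank at least
$v_t$. Then
$$\{c_j\}\times\prod_t(C_t\times C'_t)\subseteq\bigcap_t D^t_{k_t},$$
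so this intersection has rank at least $2\sum_t v_t$. By Lemma \ref{basic}(2) and
the Claim,
\begin{equation}\label{lower}
\rk(W)\ge 2r_i\mu+r_i .
\end{equation}

Comparing (\ref{upper}) and (\ref{lower}) gives
$$1\le 2(\mu_i-\mu)+\rk(B_0)/r_i .$$
The right side tends to $0$ as $i\to\infty$, a contradiction.
\qed

\proofof{Theorem \ref{main}}
By Theorem \ref{weak}, $T$ is superstable. So a type $p$ over a set $A\supseteq M$
does not fork over $Mb$ for some finite tuple $b$ from $A$. Types over $\acl(Mb)$
are stationary, so by Proposition \ref{multiplicity} the restriction of $p$ to
$Mb$ has finite multiplicity. Hence so does $p$. Thus (\ref{fm}) holds for every
$M$-definable $X_0$, and Proposition \ref{equal} gives
$\RM(X_0)=\CR(X_0)=\rk(X_0)$.
\qed

Since types over $M$ are stationary, the degree attached to $\rk$ is also Morley
degree. We obtain the following description of ranked structures.

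\begin{cor}
A structure $\MM$ is ranked if and only if every set definable in $\MM^\eq$ has
finite Morley rank, $\Th(\MM)$ does not have the finite cover property, and
Morley rank satisfies Axioms $2$ and $3$ in $\MM$.
\end{cor}
\proof
The conditions are necessary by Theorems \ref{main} and \ref{weak}. If they hold,
then Axiom 4 holds by Fact \ref{standard}(2), and $\CR\le\RM$ is finite. Theorem
\ref{weak}(2) gives $\CR=\RM$, which is Axiom 1.
\qed

\section{Groups}\label{groups}

Poizat showed that for groups additivity follows from the other three axioms
(\cite{Po}; see \cite[\S2]{Fr}). Theorem \ref{weak} allows us to remove
definability as well. We need a result of Hrushovski; see
\cite[Theorem 3.1.1]{Wa} and \cite[\S7.4]{Pi}.

\begin{fact}\label{internal}
Let $G$ be a connected $M$-definable group in a stable theory, and let $\Sigma$
be a family of partial types which is invariant over $M$. If the generic type of
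$G$ is not foreign to $\Sigma$, then $G$ has an $M$-definable normal subgroup $N$
such that $G/N$ is infinite and $\Sigma$-internal.
\end{fact}

\begin{theorem}
Let $\MM$ be a group, possibly with additional structure. If its universe has
finite Cantor rank and Axiom $4$ holds, then $\MM$ has finite Morley rank.
\end{theorem}
\proof
By Theorem \ref{weak}, $T$ is superstable of finite $U$-rank, and it suffices to
show that $\RM(G)<\infty$ for each $M$-definable subgroup $G$. We use induction on
$\CR(G)$, and may suppose that $G$ is infinite. Lemma \ref{basic}(1) bounds the
index of an $M$-definable subgroup of finite index. So the connected component
of $G$ is $M$-definable of finite index, and we may suppose that $G$ is connected.

The generic type $p$ of $G$ is nonorthogonal to a stationary type $q$ of $U$-rank
1. Apply Fact \ref{internal} to the family $\Sigma$ of conjugates of $q$ over $M$.
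We get an infinite $M$-definable $\Sigma$-internal quotient of $G$. It has finite
Cantor rank, so it contains an infinite $M$-definable set $D$ which cannot be
split into two infinite $M$-definable sets. By Axiom 4, $D$ is strongly minimal.

The generic type of $D$ is nonorthogonal to a member of $\Sigma$. As $D$ is
defined over $M$, it is nonorthogonal to $q$, and therefore to $p$. A second
application of Fact \ref{internal} gives an $M$-definable normal subgroup $N$ with
$G/N$ infinite and $D$-internal. Then $\RM(G/N)<\infty$. Since $N$ has infinitely
many cosets in $G(M)$, we have $\CR(N)<\CR(G)$, and $\RM(N)<\infty$ by induction.
Finally, a definable group has ordinal Morley rank when a definable normal
subgroup and the corresponding quotient do.
\qed

\section{Independence of the axioms}\label{examples}

The real field, with o-minimal dimension, satisfies Axioms 2, 3 and 4 and is
unstable. We give examples showing that Axioms 3 and 4 are needed too, and a last
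one showing that being ranked is not a property of the theory. In each, a
back-and-forth argument shows that the type over $M$ of a real tuple is
determined by its quantifier-free type over $M$. An equivalence class in $\CC$ is
called {\it new} if it does not meet $M$.

\begin{lemma}\label{finite}
A continuous finite-to-one surjection between Stone spaces preserves finite
Cantor-Bendixson rank. In particular, let $\MM^-$ be a reduct of $\MM$ with
parameters, and suppose that restriction to $\MM^-$ is finite-to-one on types of
real tuples over $M$. Then each definable set in $(\MM^-)^\eq$ has the same Cantor
rank in $\MM^-$ as in $\MM$.
\end{lemma}
\proof
Such a surjection maps the derived set onto the derived set: into it because the
fibres are finite, and onto it by compactness. Now iterate. For the second
assertion, fix the $\MM^-$-type of an imaginary and of one of its representatives.
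Every completion of the former is induced by a completion of the latter. So
restriction is finite-to-one in the imaginary sorts too.
\qed

\begin{prop}\label{noadd}
There is a structure of rank $2$ which satisfies Axioms $1$, $2$ and $4$ and is
not $\aleph_0$-stable.
\end{prop}
\proof
Let $M=\{(c,\eta,n):c<\omega,\ \eta\in2^c,\ n<\omega\}$. Let $E_i$ relate two points
when they have the same $c$ and their strings $\eta$ agree in the first
$\min(i,c)$ places. On a new $E_0$-class the $E_i$ form a full binary tree, so the
theory is not $\aleph_0$-stable. Each reduct $\MM_I=(M,E_0,\dots,E_I)$ is
$\aleph_0$-categorical, which gives Axiom 4.

For a real $k$-tuple, let $u$ be the number of distinct coordinates outside $M$,
and $g$ the number of new $E_0$-classes met. Let $h$ be the number of distinct
coordinates in new $E_0$-classes, minus the number of classes of $\bigcap_iE_i$
which those coordinates meet. The type of the tuple over $M$ contains a formula
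specifying the coordinates which lie in $M$, the $E_c$-class of each coordinate
in the $c$-th old $E_0$-class, the relations $=$ and $E_0$ among the coordinates,
and the level at which any two of them separate, if they do. For any other type
containing this formula, none of $u,g,h$ is larger and at least one is smaller.
So $\CR(M^k)\le3k$, and Axiom 1 holds in all sorts. For $k=1$ we have
$u+g+h\le2$, and $\CR(M)=2$ since the old $E_0$-classes are infinite.

For Axiom 2, consider a family $(X_b)$ which is $\emptyset$-definable in
$\MM_I^\eq$, with $b$ a real tuple. It suffices to show that $\CR(X_b)$ is constant
on the orbits of $\Aut(\MM_I)$, as these are definable and finite in number. If
$b,b'$ lie in one orbit, then $\sigma b=b'$ for some $\sigma\in\Aut(\MM_I)$ which is
the identity outside a finite union $C$ of $E_0$-classes. Form $\MM^-$ by replacing
$E_i$ with $E_I$ on $C$, for all $i>I$. Then $\sigma\in\Aut(\MM^-)$. On $C$ only
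finitely many classes have been forgotten, so Lemma \ref{finite} applies, and
$\CR(X_b)=\CR(X_{b'})$.
\qed

In this example the set $E_0\subseteq M^2$ maps onto $M/E_0$, which has rank 1,
with fibres of rank 2. But it contains the disjoint sets $E_i\setminus E_{i+1}$, each
of rank at least 3. Its rank is therefore at least 4, and Axiom 3 fails.

\begin{prop}
There is an unstable structure which satisfies Axioms $1$, $2$ and $3$.
\end{prop}
\proof
Take a sequence of finite graphs such that each extension axiom of the random
graph holds in all but finitely many of them. Let $\MM$ be their disjoint union,
with the edge relation and the equivalence relation $E$ whose classes are the
given graphs. New classes are models of the theory of the random graph, so $T$ is
unstable. The set $Q$ of $E$-classes is strongly minimal, and its induced
structure over $M$ is that of a pure set with constants.

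Consider a sort $M^k/{\approx}$. For $e$ in this sort, let $s(e)$ be the set of
classes which meet every representative of $e$. This defines a map to the subsets
of $Q$ of size at most $k$. A new class outside $s(e)$ is missed by some
representative, and has infinitely many conjugates over $M$ and that
representative. Hence
\begin{equation}\label{support}
\acl(Me)\cap Q=Q(M)\cup s(e).
\end{equation}

The relation $\approx$ is quantifier-free definable over a finite union $K$ of old
classes. Suppose that a representative $a$ of $e$ meets an old class
$C\not\subseteq K$ with $C\notin s(e)$. Choose a representative $a'$ missing $C$, and
replace the part of $a$ in $C$ by an isomorphic copy in a new class which meets
neither tuple. The quantifier-free type of $(a,a')$ over $K$ is unchanged, so we
still have a representative of $e$. Repeating this, we get a representative whose
coordinates in $M$ lie in $K$ or in the old classes belonging to $s(e)$. These form
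a finite set. Consequently the map $\tp(e/M)\mapsto\tp(s(e)/M)$ is finite-to-one.

By Lemma \ref{finite}, for $M$-definable $X$ the rank $\CR(X)$ is the dimension of
$s(X)$ in the sense of the strongly minimal set $Q$. That is, it is the maximum of
$\delta(e)=|s(e)\setminus Q(M)|$ over $e\in X$. Dimension in $Q$ is finite and
definable, which gives Axioms 1 and 2.

If $b=f(e)$ for an $M$-definable map $f$, then (\ref{support}) gives
$$\delta(e)=\delta(b)+|s(e)\setminus\acl(Mb)|.$$
The maximum of the last term over $e\in f^{-1}(b)$ is $\dim s(f^{-1}(b))$, a
definable function of $b$. If this equals $n$ for all $b\in B(M)$, then it equals
$n$ for all $b\in B$. Taking maxima gives Axiom 3.
\qed

\begin{prop}
There is a ranked structure with an elementary extension which is not ranked.
\end{prop}
\proof
Let $M=\omega^3$. Let $E$ be equality of the first coordinate, let $F$ be equality
of the first two, and put $P_{n,i}=\{n\}\times\{i\}\times\omega$. Let $\MM$ carry $E$
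and the predicates $P_{n,i}$, but not $F$.

The structure $(M,E,F)$ is saturated, and its Morley rank is finite and additive.
Our $\MM$ is a reduct of it with parameters, and a type in $(M,E,F)$ is determined by
its restriction to $\MM$ and the $F$-relations among its coordinates. By Lemma
\ref{finite}, $\MM$ satisfies Axioms 1 and 3. The reducts $\MM_I$ to $E$ and the
$P_{n,i}$ with $n,i<I$ are $\aleph_0$-categorical, which gives Axiom 4.

Two tuples in the same orbit of $\Aut(\MM_I)$ are related by an automorphism of
$\MM_I$ which first permutes the first coordinates and then moves finitely many
points. Such a map permutes the $M$-definable sets, so it preserves Cantor rank.
Axiom 2 follows as in Proposition \ref{noadd}.

The old $E$-classes have Morley rank 2 and the new ones have Morley rank 1, while
$M/E$ is strongly minimal. So Morley rank is not definable in an elementary extension
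with infinitely many new classes. By Theorem \ref{main}, that extension is not ranked.
\qed

\begin{remark}
In the last example, the canonical extension of the rank in the sense of
\cite[\S3]{BC} assigns rank $2$ to the new classes. Thus Theorem \ref{main}, which
concerns the sets definable over $M$, cannot be extended to identify the canonical
extension with Morley rank.
\end{remark}

\begin{thebibliography}{BN}

\bibitem[BC]{BC}
J.~Burdges and G.~Cherlin, Borovik-Poizat rank and stability,
{\it J. Symbolic Logic} 67 (2002), 1570--1578; arXiv:0711.4040.

\bibitem[BN]{BN}
A.~Borovik and A.~Nesin, {\it Groups of Finite Morley Rank},
Oxford Logic Guides 26, Oxford University Press, 1994.

\bibitem[Fr]{Fr}
O.~Fr\'econ, Bad groups in the sense of Cherlin, arXiv:1607.02994.

\bibitem[La]{La}
A.~H.~Lachlan, Two conjectures regarding the stability of $\omega$-categorical
theories, {\it Fund. Math.} 81 (1974), 133--145.

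\bibitem[Pi]{Pi}
A.~Pillay, {\it Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem[Po]{Po}
B.~Poizat, {\it Groupes stables}, Nur al-Mantiq wal-Ma'rifah, Villeurbanne, 1987.

\bibitem[Sh]{Sh}
S.~Shelah, {\it Classification Theory and the Number of Non-isomorphic Models},
second edition, North-Holland, 1990.

\bibitem[Wa]{Wa}
F.~O.~Wagner, {\it Stable Groups}, London Mathematical Society Lecture Note
Series 240, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
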